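\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\def\RR{{\mathbf R}}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{Df}[Tm]{Definition}
\newtheorem{Cr}[Tm]{Corollary}
\newtheorem{Lm}[Tm]{Lemma}
\newtheorem{re}[Tm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Galerkin reconstruction via a factorization]
{Galerkin reconstruction in reproducing kernel spaces via a factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the theorem of Cheng, Jiang and Sun
on Galerkin reconstruction from samples in a reproducing kernel subspace of
$L^p$, $1\le p\le\infty$. We write the pre-reconstruction operator as a cutoff
placed between two perturbations of the reproducing projection. This yields a
norm estimate from which admissibility follows by the triangle inequality.
Unique solvability, quasi-optimality and exponential convergence of the
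approximation-projection algorithm are then read off from one Neumann series.
The hypotheses and constants of the original theorem are kept.
\end{abstract}

\maketitle

\section{Introduction}

Sampling theory begins with the fact that a bandlimited signal is determined by
its values on a sufficiently fine lattice \cite{shannon}. Results of the same
kind are now available for shift-invariant spaces \cite{af98, ag01}, for
signals with finite rate of innovation \cite{vmb02}, and for reproducing kernel
spaces \cite{cjs, fr05, lsx, ns10}.

\smallskip

The signals in this paper belong to the range
\begin{equation}\label{V.def}
V_{K,p}:=\{f\in L^p(\RR^d):\ Tf=f\},\quad 1\le p\le\infty,
\end{equation}
of an idempotent integral operator
\begin{equation}\label{T.def}
Tf(x):=\int_{\RR^d}K(x,y)f(y)\,dy,\quad f\in L^p.
\end{equation}
Let $\Gamma=\{\gamma_n\}\subset\RR^d$ be finite or countable, and let $F$ be
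the union of the closed balls $B(\gamma_n,\delta)$ of radius $\delta>0$.
Partition $F$ into measurable sets $I_n\subset B(\gamma_n,\delta)$. The samples
of a signal on $\Gamma$ determine its {\em pre-reconstruction}
\begin{equation}\label{S.def}
Sf(x):=\sum_n |I_n|\,f(\gamma_n)K(x,\gamma_n),\quad f\in V_{K,p}.
\end{equation}

\smallskip

Given a trial space $U\subset V_{K,p}$ and a test space
$\tilde U\subset L^{p/(p-1)}$, Cheng, Jiang and Sun \cite{cjs} approximate $f$
by a solution $h\in U$ of the Galerkin equations
\begin{equation}\label{galerkin.eq}
\langle Sh,g\rangle=\langle Sf,g\rangle,\quad g\in\tilde U.
\end{equation}
They compute $h$ by the approximation-projection algorithm
\begin{equation}\label{algorithm.eq}
g_0\in U,\qquad g_{m+1}=g_m-PSg_m+g_0,\quad m\ge0,
\end{equation}
in which $P$ is an oblique projection onto $U$, cf.\ \cite{af98, fg92, ns10}.
Their main result says that, under an explicit smallness condition, $S$ is
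admissible, \eqref{galerkin.eq} has a unique solution, that solution is
quasi-optimal, and \eqref{algorithm.eq} converges exponentially. In \cite{cjs}
it is stated as Theorems 3.1 and 3.6, with the estimates supplied by
Theorem 2.3 and Lemma 3.7 (we use the numbering of the arXiv version).

The proof in \cite{cjs}, the only one we know of, bounds $S$ from above by
expanding a double integral into four terms. It bounds $S$ from below by a
second argument, a quadrature estimate for the product of $f$ and $T^*g$. The
solution is then obtained as the limit of \eqref{algorithm.eq}, and uniqueness
and quasi-optimality are proved separately.

\smallskip

Our proof rests on the factorization
\begin{equation}\label{factor.eq}
S=A\chi_FQ,
\end{equation}
where $\chi_F$ is multiplication by the indicator function of $F$, and the
kernels of $A$ and $Q$ come from $K$ by moving one variable to its sampling
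point. Both factors are close to $T$ by the very definition of the modulus of
continuity of $K$. This replaces the four-term expansion and the duality
argument together. The remaining assertions follow from the formula
$h=(PS|_U)^{-1}PSf$.

\smallskip

The tools are classical. Controlling a discretization by the oscillation of a
reproducing kernel is an idea of Feichtinger and Gr\"ochenig \cite{fg89, g91}.
Fornasier and Rauhut \cite[Section 5]{fr05}, see also \cite{hb17}, compare an
operator of the form \eqref{S.def} with the identity through an intermediate
operator, and our splitting \eqref{split.eq} is of that type. They work in more
general function spaces, with preparatory lemmas on sequence spaces and
measures, which are not needed here because every factor in \eqref{factor.eq}
acts on $L^p$. The estimate for $Q-T$ and the summation of the iteration as a
Neumann series appear in the work of Nashed and Sun \cite[Section 3]{ns10}, and
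Li, Sun and Xian \cite{lsx} use the same estimate on a bounded domain. These
papers do not treat trial-test pairs. The passage from stability to
quasi-optimality is Babu\v ska's argument \cite{babuska}. What we add is the
observation that \eqref{factor.eq} delivers the whole theorem of \cite{cjs},
with exactly its constants.

\medskip

The rest of the paper has two parts. In Section \ref{banach.section}, we solve
the Galerkin equations for any operator that is close to the identity on the
trial space (Theorem \ref{banach.thm}). In Section \ref{rks.section}, we state
the theorem of Cheng, Jiang and Sun (Theorem \ref{main.thm}) and deduce it from
the factorization (Lemma \ref{factor.lem}). Beyond basic integration theory and
functional analysis, only Schur's test is quoted.

\section{Galerkin reconstruction in Banach spaces}\label{banach.section}

In this section, $U\subset V$ are linear subspaces of a Banach space $X$, with
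$V$ closed, and $\tilde U$ is a linear subspace of $X^*$. The seminorm
$$[f]:=\sup_{g\in\tilde U,\ \|g\|\le1}|\langle f,g\rangle|,\quad f\in X,$$
satisfies $[f]\le\|f\|$. We recall two notions from \cite{cjs}.

\begin{Df}
A bounded linear operator $S:V\to V$ is {\em admissible} for $(U,\tilde U)$,
with bounds $D_1,D_2>0$, if
$$[Sh]\ge D_1\|h\|,\ \ h\in U,\qquad\text{and}\qquad
[Sf]\le D_2\|f\|,\ \ f\in V.$$
A bounded linear operator $P:V\to U$ is an {\em oblique projection} for
$(U,\tilde U)$ if it is the identity on $U$ and
$\langle Pf,g\rangle=\langle f,g\rangle$ for all $f\in V$ and $g\in\tilde U$.
\end{Df}

The next theorem reduces the Galerkin method to a bound for $S-I$ on $U$.

\begin{Tm}\label{banach.thm}
Let $D,D_2>0$ and $0\le r<1$. Suppose that $S:V\to V$ is linear,
$\|S\|\le D_2$, and
\begin{equation}\label{near.eq}
[h]\ge D\|h\|,\qquad \|Sh-h\|\le rD\|h\|,\qquad h\in U.
\end{equation}
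Then
\begin{itemize}
\item[(i)] $S$ is admissible for $(U,\tilde U)$ with bounds $D_1:=(1-r)D$
and $D_2$.
\end{itemize}
If in addition $(U,\tilde U)$ has an oblique projection $P$, then the following
hold.
\begin{itemize}
\item[(ii)] For each $f\in V$, the equations \eqref{galerkin.eq} have exactly
one solution $h=Rf$ in $U$. The map $R$ is linear, it is the identity on $U$,
and
$$\|Rf\|\le\frac{D_2}{D_1}\|f\|,\qquad
\|f-Rf\|\le\Big(1+\frac{D_2}{D_1}\Big)\inf_{h\in U}\|f-h\|.$$
\item[(iii)] For each $g_0\in U$, the sequence \eqref{algorithm.eq} has a limit
$g_\infty\in U$, and
$$\|g_m-g_\infty\|\le\frac{r^{m+1}}{1-r}\|g_0\|,\quad m\ge0.$$
If $g_0=PSf+\tilde g$ with $f\in V$ and $\tilde g\in U$, then
$$\|g_\infty-Rf\|\le\frac{\|\tilde g\|}{1-r}.$$
\end{itemize}
\end{Tm}

\begin{proof}
(i)\ \ We have $[Sh]\ge[h]-\|Sh-h\|\ge D_1\|h\|$ on $U$, and
$[Sf]\le\|Sf\|\le D_2\|f\|$ on $V$.

(ii)\ \ For $f\in V$,
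$$D\|Pf\|\le[Pf]=[f]\le\|f\|.$$
Hence $\|P\|\le1/D$, and $Pf=0$ if and only if $[f]=0$. In particular,
\eqref{galerkin.eq} is the equation $PSh=PSf$. On the Banach space
$U=\ker(I-P)$, the operator $M:=P(I-S)|_U=I-PS|_U$ has norm at most $r$ by
\eqref{near.eq}. So $PS|_U$ has the inverse
$$G:=\sum_{j\ge0}M^j,\qquad \|G\|\le\frac1{1-r},$$
and the unique solution is $Rf=GPSf$. This formula shows that $R$ is linear,
that $R$ is the identity on $U$, and that $\|R\|\le D_2/D_1$. The last
inequality in (ii) follows because $f-Rf=(I-R)(f-h)$ for every $h\in U$.

(iii)\ \ The algorithm reads $g_{m+1}=Mg_m+g_0$. Thus
$g_m=\sum_{j=0}^mM^jg_0$ is a partial sum of $g_\infty:=Gg_0$, and the first
estimate is the bound for the tail. If $g_0=PSf+\tilde g$, then
$g_\infty-Rf=G\tilde g$.
\end{proof}

\begin{re}{\rm
Theorem 2.3 of \cite{cjs} is formulated for any admissible $S$ and any
{\em sub-Galerkin reconstruction}, that is, a linear map $R:V\to U$ which is
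the identity on $U$ and satisfies $[SRf]\le D_3[Sf]$. We do not need this
form, but record its proof for completeness. From
$D_1\|Rf\|\le[SRf]\le D_3[Sf]\le D_2D_3\|f\|$ we get $\|R\|\le D_2D_3/D_1$,
and $f-Rf=(I-R)(f-h)$ gives quasi-optimality with constant $1+D_2D_3/D_1$.
This is the argument of \cite{babuska, cjs}, and we claim no simplification
of it.
}\end{re}

\section{Sampling and Galerkin reconstruction in $V_{K,p}$}\label{rks.section}

For a measurable kernel $H$ on $\RR^d\times\RR^d$, put
$$\|H\|_{\mathcal W}:=\max\Big\{\sup_{x}\|H(x,\cdot)\|_1,\
\sup_{y}\|H(\cdot,y)\|_1\Big\}.$$
Schur's test \cite[Theorem 6.18]{folland} states that if
$\|H\|_{\mathcal W}<\infty$ and $u\in L^p$, $1\le p\le\infty$, then
$\int H(x,y)u(y)\,dy$ converges absolutely for almost every $x$ and has $L^p$
norm at most $\|H\|_{\mathcal W}\|u\|_p$. The standing assumptions of
\cite{cjs}, which we adopt, are
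\begin{equation}\label{kernel.eq}
\|K\|_{\mathcal W}<\infty\qquad\text{and}\qquad
\lim_{\epsilon\to0}\|\omega_\epsilon(K)\|_{\mathcal W}=0,
\end{equation}
where
$$\omega_\epsilon(K)(x,y):=\sup_{|x'|,|y'|\le\epsilon}|K(x+x',y+y')-K(x,y)|.$$
For the radius $\delta$ used in \eqref{S.def}, we abbreviate
$$\kappa:=\|K\|_{\mathcal W},\qquad w:=\|\omega_\delta(K)\|_{\mathcal W}.$$
Then $\|T\|\le\kappa$, and $V_{K,p}$ is closed in $L^p$. As in \cite{cjs},
samples of $f\in V_{K,p}$ are given by the reproducing formula
$f(\gamma)=\int K(\gamma,y)f(y)\,dy$.

\subsection{Admissibility, reconstruction and stability}
The part of a trial space $U$ that lies outside the sampled region is measured
by its {\em residue}
$$E:=\sup_{h\in U,\ \|h\|_p\le1}\|h-\chi_Fh\|_p.$$
Here is the theorem of Cheng, Jiang and Sun. The seminorm $[\,\cdot\,]$ now
refers to the pairing of $X=L^p$ with $L^{p/(p-1)}$.

\begin{Tm}\label{main.thm}
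Let $1\le p\le\infty$, let $K$ satisfy \eqref{kernel.eq}, and let
$U\subset V_{K,p}$ and $\tilde U\subset L^{p/(p-1)}$ be linear subspaces.
Suppose that $[h]\ge D\|h\|_p$ for all $h\in U$, where $D>0$ and
\begin{equation}\label{r0.eq}
r_0:=\frac{\kappa E+w(1+\kappa+w)}{D}<1.
\end{equation}
Then the operator $S$ in \eqref{S.def} is admissible for $(U,\tilde U)$ with
bounds
$$D_1=(1-r_0)D\qquad\text{and}\qquad D_2=(\kappa+w)(1+w).$$
If $(U,\tilde U)$ has an oblique projection, then the Galerkin equations
\eqref{galerkin.eq} define a unique, stable and quasi-optimal reconstruction,
and the algorithm \eqref{algorithm.eq} converges exponentially. Precisely,
conclusions {\rm (ii)} and {\rm (iii)} of Theorem \ref{banach.thm} hold with
$V=V_{K,p}$ and $r=r_0$.
\end{Tm}

The argument also gives the weighted stability of the sampling scheme,
cf.\ \cite[Theorem 3.2]{cjs}.

\begin{Cr}\label{stability.cor}
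Under the hypotheses of Theorem \ref{main.thm}, for $p<\infty$ and $h\in U$,
$$\frac{D_1}{\kappa+w}\|h\|_p\le
\Big(\sum_n|I_n||h(\gamma_n)|^p\Big)^{1/p}\le(1+w)\|h\|_p.$$
For $p=\infty$, the quantity $\sup_n|h(\gamma_n)|$ has the same lower bound and
is at most $\kappa\|h\|_\infty$.
\end{Cr}

\subsection{Factorization of the pre-reconstruction operator}
Set $\tau(x)=\gamma_n$ for $x\in I_n$ and $\tau(x)=x$ for $x\notin F$, and
define
$$Au(x):=\int_{\RR^d}K(x,\tau(y))u(y)\,dy,\qquad
Qu(x):=\int_{\RR^d}K(\tau(x),y)u(y)\,dy.$$
Both results above come from the next lemma.

\begin{Lm}\label{factor.lem}
Let $K$ satisfy \eqref{kernel.eq} and let $w<\infty$. Then $\|A-T\|\le w$ and
$\|Q-T\|\le w$ on $L^p$, and
$$Sf=A\chi_FQf\in V_{K,p},\quad f\in V_{K,p}.$$
\end{Lm}

\begin{proof}
Since $\tau$ moves points by at most $\delta$, the kernels of $A-T$ and $Q-T$
are dominated by $\omega_\delta(K)$, and Schur's test gives both bounds. For
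$f\in V_{K,p}$ we have $Qf=f(\gamma_n)$ on $I_n$. Hence
$$A\chi_FQf(x)=\sum_n\int_{I_n}K(x,\gamma_n)f(\gamma_n)\,dy=Sf(x).$$

It remains to check that $Sf\in V_{K,p}$, which is taken for granted in
\cite{cjs}. Let $\varphi_\epsilon$ be the indicator function of
$B(\gamma_n,\epsilon)$, normalized to have integral one. Then
$|T\varphi_\epsilon-K(\cdot,\gamma_n)|\le\omega_\epsilon(K)(\cdot,\gamma_n)$,
so $T\varphi_\epsilon\to K(\cdot,\gamma_n)$ in $L^1$. As $T$ is bounded on
$L^1$ and fixes $T\varphi_\epsilon$, it fixes $K(\cdot,\gamma_n)$. By Schur's
test for $|K|+\omega_\delta(K)$, the sum of the absolute values of the terms in
\eqref{S.def} lies in $L^p$. So Fubini's theorem lets us apply $T$ term by
term, and $TSf=Sf$.
\end{proof}

We can now prove Theorem \ref{main.thm} and Corollary \ref{stability.cor}.

\begin{proof}[Proof of Theorem \ref{main.thm}]
Take $f\in V_{K,p}$ and put $u=\chi_FQf$, so that $Sf=Au$. Since $Tf=f$,
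\begin{equation}\label{step.eq}
\|u-\chi_Ff\|_p=\|\chi_F(Q-T)f\|_p\le w\|f\|_p.
\end{equation}
Thus $\|u\|_p\le(1+w)\|f\|_p$, and $\|A\|\le\kappa+w$ gives $\|S\|\le D_2$.
If $f\in U$, then \eqref{step.eq} also gives $\|u-f\|_p\le(w+E)\|f\|_p$, and
the identity
\begin{equation}\label{split.eq}
Sf-f=(A-T)u+T(u-f)
\end{equation}
yields
$$\|Sf-f\|_p\le\big(w(1+w)+\kappa(w+E)\big)\|f\|_p=r_0D\|f\|_p.$$
So Theorem \ref{banach.thm} applies with $r=r_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stability.cor}]
The step function $u=\chi_FQh=\sum_nh(\gamma_n)\chi_{I_n}$ satisfies
$$D_1\|h\|_p\le\|Au\|_p\le(\kappa+w)\|u\|_p
\qquad\text{and}\qquad\|u\|_p\le(1+w)\|h\|_p.$$
For $p<\infty$, its norm is the weighted norm of the samples. For $p=\infty$,
we have $\|u\|_\infty\le\sup_n|h(\gamma_n)|\le\kappa\|h\|_\infty$ by the
reproducing formula.
\end{proof}

Two remarks record what the same proof gives beyond the original statement.

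\begin{re}{\rm
The number $\kappa$ enters the proof of Theorem \ref{main.thm} only as a bound
for the operator norm $\|T\|$ on $L^p$. Moreover, the two parts $u-\chi_Ff$
and $\chi_Ff-f$ of $u-f$ have disjoint supports. Therefore the theorem remains
true with $r_0$ replaced throughout by
$$D^{-1}\big(\|T\|(E^p+w^p)^{1/p}+w(1+w)\big)\le r_0,$$
where $(E^p+w^p)^{1/p}$ means $\max(E,w)$ for $p=\infty$. When $T$ is an
orthogonal projection on $L^2$, the resulting smallness condition does not
involve $\|K\|_{\mathcal W}$.
}\end{re}

\begin{re}{\rm
We never used that the sets $I_n$ fill the union of the balls. Any disjoint
measurable sets $I_n\subset B(\gamma_n,\delta)$ will do, with
$F=\bigcup_nI_n$. On the line, for $\gamma_1<\dots<\gamma_N$,
$\gamma_0=\gamma_1$ and $\gamma_{N+1}=\gamma_N$, we may take
$$I_n=\Big[\frac{\gamma_{n-1}+\gamma_n}2,\frac{\gamma_n+\gamma_{n+1}}2\Big),
\quad 1\le n\le N.$$
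So Theorem \ref{main.thm} also covers the weights
$(\gamma_{n+1}-\gamma_{n-1})/2$ used in \cite[Section 4]{cjs} for signals with
finite rate of innovation, with $F=[\gamma_1,\gamma_N)$ and $\delta$ equal to
half the largest gap.
}\end{re}

\end{document}
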